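\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,titlesec}

\newcommand{\ordname}[1]{\ifcase\value{#1}Noughth\or First\or Second\fi}
\renewcommand{\thesubsection}{\S\arabic{subsection}}
\titleformat{\section}[display]{\centering\scshape}{\small Section the \ordname{section}.}{0pt}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{1ex}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{intone}{Theorem \ref{T:Matrix}}
\newtheorem*{inttwo}{Theorem \ref{T:LoF} (Labyrinth of Fun)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Mod}{\mathfrak{Mod}}
\newcommand{\XMod}{\mathfrak{XMod}}
\newcommand{\Laby}{\mathfrak{Laby}}
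\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ce}{cr}
\DeclareMathOperator*{\De}{\lozenge}

\begin{document}

\title{\Large\bfseries MAZES AS MONOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}\small
\emph{Daedalus ipse dolos tecti ambagesque resolvit,\\
caeca regens filo vestigia.}\\[1ex]
Virgil, \emph{Aeneid} VI
\end{flushright}

\renewcommand{\abstractname}{\mdseries\scshape Argument}
\begin{abstract}\noindent
We give a short proof of Xantcha's theorem that functors on finitely generated free modules, over any ring, are equivalent to linear functors on the Labyrinth Category. Mazes are the monomials of a polynomial ring. In the variables $1+p$, the axioms for mazes become a presentation of the group algebra of the additive group of matrices, and composition of mazes becomes multiplication of matrices. The theorem can then be read off.

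\medskip\noindent
\textsc{2020 Mathematics Subject Classification.} Primary: 16D90. Secondary: 18A25.
\end{abstract}

\bigskip

\noindent
Since Eilenberg and Mac Lane \cite{EM}, non-additive functors have been studied through their cross-effects, and it is natural to ask what maps between the cross-effects are needed to recover the functor. Baues, Dreckmann, Franjou and Pirashvili \cite{BDFP} answered this for functors on free commutative monoids, and for polynomial functors on free abelian groups, in terms of surjections of finite sets. Hartl, Pirashvili and Vespa \cite{HPV} extended their answer to algebras over a set operad.

For arbitrary functors on the category $\XMod$ of finitely generated free modules over a ring $\B$, the answer is the main theorem of Xantcha's paper \cite{X1}. It uses the \emph{Labyrinth Category} $\Laby$, whose objects are finite sets and whose arrows are linear combinations of \emph{mazes}, that is, of bipartite multigraphs with edges labelled by $\B$ and no isolated vertices. Below, $\kk$ is any commutative ring of coefficients and $\A$ is any $\kk$-linear abelian category.

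\begin{inttwo}
Taking cross-effects gives an equivalence of categories
$$\Phi\colon \Fun(\XMod,\A)\to\Lin(\Laby,\A).$$
\end{inttwo}

The proof in \cite{X1} evaluates two alternating sums over relations, one of them by a double recursion, and deduces a Deviation Formula, which makes $\Phi(F)$ a functor. Full faithfulness rests on the cross-effect decomposition of \cite{EM}. Two further computations show that a proposed inverse yields functors and that it inverts $\Phi$. The other proof known to us, in Xantcha's extension \cite{X2} to pointed algebraic theories, follows the same plan and quotes the same two sums.

We replace these steps by one statement that does not mention functors.

\begin{intone}
For finite sets $X$ and $Y$ there is an isomorphism
$$\bigoplus_{S\subseteq X,\ T\subseteq Y}\Laby(S,T)\;\cong\;\kk[\Hom(\B^X,\B^Y)],$$
under which multiplication of matrices indexed by subsets corresponds to composition.
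\end{intone}

The point is to allow isolated vertices, so that mazes become the monomials of a polynomial ring, and then to use the variables $1+p$ in place of the edges $p$. Bijectivity becomes the presentation of a group algebra (Lemma \ref{L:Pres}), and compatibility with composition becomes a one-line identity without signs (Lemma \ref{L:Comp}). These two lemmas and the short deduction of Theorem \ref{T:LoF} are the whole proof. No result is quoted, not even the cross-effect decomposition or the fact that $\Laby$ is a category.

Several ingredients are borrowed. The definitions and the formula for the inverse of $\Phi$ are Xantcha's, and the sorting of subsets by their projections in Lemma \ref{L:Comp} also occurs in the verification in \cite{X1} that this inverse yields functors. Writing deviations as products in a group algebra goes back to Passi \cite{Passi}, and changing basis by summing over a poset to Solomon \cite{Sol}. The passage from Theorem \ref{T:Matrix} to Theorem \ref{T:LoF} is the usual splitting of idempotents behind theorems of Dold--Kan type; compare \cite{Pir}, \cite[Appendix C]{DV} and \cite{Warg}. Our contribution is to read the labyrinth axioms as a presentation of the group algebra, which lets a single identity do all the work.

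We end with the two specialisations in \cite{X1}, to polynomial and to numerical functors. The second needs a correction, which we supply. The comparison with strict polynomial functors made in \cite{X1} is not treated here.

\setcounter{section}{-1}
\section{Module Functors}

\subsection{Conventions}
The ring $\B$ is unital and need not be commutative. Modules are right modules. Up to equivalence, $\XMod$ has one object $\B^X$ for each finite set $X$, and its arrows are matrices acting on the left. We write $\sigma_{yx}\colon\B^X\to\B^Y$ for the matrix unit in position $(y,x)$. A \textbf{module functor} is any functor $\XMod\to\A$, and $\Lin$ denotes the category of $\kk$-linear functors.

The theorem of \cite{X1} is the case where $\A$ is the category $\Mod$ of $\B$-modules. For commutative $\B$ one takes $\kk=\B$. For non-commutative $\B$, linearity has to be understood over $\Z$ or over the centre of $\B$, and both choices are covered.

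\subsection{Deviations and Cross-Effects}
Let $\kk[\Hom(\B^X,\B^Y)]$ be the group algebra of the \emph{additive} group of matrices, so that
$$[\alpha][\beta]=[\alpha+\beta],\qquad 1=[0].$$
Composition, always written $\circ$, is extended bilinearly from $[\alpha]\circ[\beta]=[\alpha\circ\beta]$. These modules are the arrow sets of a linear category $\kk[\XMod]$, and a module functor is the same thing as a linear functor $\kk[\XMod]\to\A$.

\begin{definition}
The \textbf{deviation} of a module functor $F$ at $\alpha_1,\dots,\alpha_m\colon\B^X\to\B^Y$ is
$$F\Big(\De_i\alpha_i\Big)=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}F\Big(\sum_{i\in I}\alpha_i\Big)=F\Big(\prod_i([\alpha_i]-1)\Big).$$
The \textbf{cross-effect} of rank $X$, evaluated on $\B$, is
$$\ce_XF(\B)=\im F\Big(\De_{x\in X}\sigma_{xx}\Big)\subseteq F(\B^X).$$
\end{definition}

\section{Mazes}

\subsection{The Labyrinth Category}
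We recall the definitions of \cite{X1}. A multi-set is a finite family, taken up to re-indexing. Its subsets are the subsets of the index set, so repeated members are told apart when subsets are counted.

\begin{definition}
A \textbf{passage} from $X$ to $Y$ is an arrow $p\colon x\to y$, with $x\in X$ and $y\in Y$, carrying a label $\bar p\in\B$. A \textbf{maze} $X\to Y$ is a multi-set of passages such that every element of $X$ is a starting point and every element of $Y$ is an end point.
\end{definition}

Let $P$ be a multi-set of passages from $Y$ to $Z$, and $Q$ one from $X$ to $Y$. The multi-set $P\boxtimes Q$ has one passage $x\to z$, labelled $\bar p\bar q$, for each pair consisting of $p\colon y\to z$ in $P$ and $q\colon x\to y$ in $Q$. Write $U\sqsubseteq P\boxtimes Q$ if $U$ is a subset that projects onto both $P$ and $Q$, and put
\begin{equation}\label{E:Comp}
P\circ Q=\sum_{U\sqsubseteq P\boxtimes Q}U.
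\end{equation}
If $P$ and $Q$ are mazes, so is each such $U$. Let $I_X$ be the maze with one passage $x\to x$, labelled $1$, for each $x\in X$. For a maze $P\colon X\to Y$, only the full subset contributes to $I_Y\circ P$ or to $P\circ I_X$, so both equal $P$.

\begin{definition}
The \textbf{Labyrinth Category} $\Laby$ has the finite sets as objects and \eqref{E:Comp} as composition. The $\kk$-module $\Laby(X,Y)$ is generated by the mazes $X\to Y$, subject to
$$\text{I.}\quad Pp_0=0,\qquad\qquad\text{II.}\quad Pp_{a+b}=Pp_a+Pp_b+Pp_ap_b.$$
Here $p_a$ is the passage with label $a$ between two given points, juxtaposition adjoins passages, and $P$ is any multi-set for which the terms are mazes $X\to Y$.
\end{definition}

That composition respects I and II and is associative will come out of Theorem \ref{T:Matrix}. In \cite{X1}, formal direct sums of objects are also adjoined, which makes no difference to linear functors into $\A$.

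\subsection{Mazes as Monomials}
Let $N(X,Y)$ be the commutative polynomial ring over $\kk$ with one variable for each passage from $X$ to $Y$. A monomial is a multi-set of passages. It is therefore a maze $S\to T$ for exactly one pair of subsets $S\subseteq X$ and $T\subseteq Y$, namely its sets of starting points and of end points. Thus an element of $N(X,Y)$ is a matrix whose $(T,S)$ entry is a linear combination of mazes $S\to T$.

Extend \eqref{E:Comp} bilinearly to $N(Y,Z)\times N(X,Y)$. If the starting points of $P$ and the end points of $Q$ form different sets, then some passage has no partner and $P\circ Q=0$. So $\circ$ is multiplication of these matrices.

Define a homomorphism of $\kk$-algebras
$$\delta\colon N(X,Y)\to\kk[\Hom(\B^X,\B^Y)],\qquad \delta(1+p)=[\bar p\sigma_{yx}]\quad\text{for }p\colon x\to y.$$

\begin{lemma}\label{L:Pres}
The map $\delta$ is onto. Its kernel is spanned by the relations \textup{I} and \textup{II} among mazes $S\to T$, for all $S\subseteq X$ and $T\subseteq Y$.
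\end{lemma}

\begin{proof}
These relations are the multiples of $p_0$ and of $p_{a+b}-p_a-p_b-p_ap_b$ by arbitrary monomials. They therefore span the ideal that imposes
$$1+p_0=1,\qquad 1+p_{a+b}=(1+p_a)(1+p_b)$$
for each pair of points $x,y$. The map $\delta$ respects these equations. Conversely, they say that
$$[\alpha]\mapsto\prod_{x,y}\Big(1+\big(x\xrightarrow{\ \alpha_{yx}\ }y\big)\Big)$$
is an algebra homomorphism from the group algebra to the quotient ring. It is inverse to $\delta$ on the generators $1+p$ and $[\alpha]$.
\end{proof}

\begin{lemma}\label{L:Comp}
For $f\in N(Y,Z)$ and $g\in N(X,Y)$, we have $\delta(f\circ g)=\delta(f)\circ\delta(g)$.
\end{lemma}

\begin{proof}
For a multi-set $P$ of passages, put
$$\lr P=\prod_{p\in P}(1+p)=\sum_{P'\subseteq P}P',\qquad\qquad \sigma_P=\sum_{[p\colon x\to y]\in P}\bar p\sigma_{yx},$$
so that $\delta\lr P=[\sigma_P]$. The $\lr P$ are the monomials in the variables $1+p$, so they span the polynomial ring, and we may take $f=\lr P$ and $g=\lr Q$. Each subset of $P\boxtimes Q$ projects onto exactly one pair of subsets $P'\subseteq P$, $Q'\subseteq Q$. Hence
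$$\lr P\circ\lr Q=\sum_{P'\subseteq P,\ Q'\subseteq Q}\ \sum_{U\sqsubseteq P'\boxtimes Q'}U=\sum_{U\subseteq P\boxtimes Q}U=\lr{P\boxtimes Q}.$$
It remains to note that $\sigma_{P\boxtimes Q}=\sigma_P\circ\sigma_Q$, which is the rule for multiplying matrices.
\end{proof}

\begin{theorem}\label{T:Matrix}
$\Laby$ is a linear category, and $\delta$ induces isomorphisms
$$\bigoplus_{S\subseteq X,\ T\subseteq Y}\Laby(S,T)\;\cong\;\kk[\Hom(\B^X,\B^Y)]$$
which take matrix products to composites and identity matrices to identities.
\end{theorem}

\begin{proof}
Each relation lies in a single matrix entry, so Lemma \ref{L:Pres} gives the isomorphisms. By Lemma \ref{L:Comp}, the product $\circ$ descends to the left-hand sides and agrees there with composition in $\kk[\XMod]$. In particular, composition of mazes is well defined and associative. The identity matrix is $\sum_{S\subseteq X}I_S=\lr{I_X}$, and $\delta\lr{I_X}=[\mathrm{id}]$.
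\end{proof}

\begin{example}
When $X$ and $Y$ are points, this is the splitting of the group algebra $\kk[\B]$ into $\kk=\Laby(\emptyset,\emptyset)$ and the augmentation ideal $\Laby(X,Y)$.
\end{example}

\section{The Combinatorics of Functors}

\subsection{Module Functors}
By Theorem \ref{T:Matrix}, we may identify the arrows $\B^X\to\B^Y$ of $\kk[\XMod]$ with matrices $m=(m_{TS})$ of arrows of $\Laby$. An arrow $X\to Y$ of $\Laby$ is regarded as the matrix having it as its only entry, in position $(Y,X)$. For a module functor $F$ and a maze $P$, the definition of $\delta$ then reads
$$F(P)=F\Big(\De_{[p\colon x\to y]\in P}\bar p\sigma_{yx}\Big).$$
In particular, $F(I_X)$ is an idempotent with image $\ce_XF(\B)$. As $I_Y\circ P=P$, the map $F(P)$ takes values in $\ce_YF(\B)$. So restriction to cross-effects defines a linear functor $\Phi(F)\colon\Laby\to\A$. Natural transformations commute with the idempotents $F(I_X)$, so they restrict as well.

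\begin{theorem}[Labyrinth of Fun]\label{T:LoF}
The functor $\Phi\colon\Fun(\XMod,\A)\to\Lin(\Laby,\A)$, given by
$$\Phi(F)(X)=\ce_XF(\B),\qquad \Phi(F)(P)=F\Big(\De_{[p\colon x\to y]\in P}\bar p\sigma_{yx}\Big),$$
is an equivalence of categories.
\end{theorem}

\begin{proof}
A linear functor $H\colon\Laby\to\A$, applied entry by entry, preserves matrix products and identity matrices. It therefore gives a module functor
$$\Theta(H)(\B^X)=\bigoplus_{S\subseteq X}H(S),\qquad\Theta(H)(m)=\big(H(m_{TS})\big),$$
functorially in $H$. Here $I_X$ acts as the projection onto $H(X)$, and a maze $P\colon X\to Y$ acts on this summand as $H(P)$. Thus $\Phi\Theta(H)\cong H$, naturally in $H$.

For $S\subseteq X$, let $i_S\colon\B^S\to\B^X$ and $r_S\colon\B^X\to\B^S$ be the matrices whose only entry is $I_S$, in position $(S,S)$. Matrix multiplication gives
$$I_S\circ r_S=r_S,\qquad\sum_{S\subseteq X}i_S\circ r_S=\mathrm{id},\qquad r_T\circ m\circ i_S=m_{TS}.$$
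Let $F$ be a module functor. By the first equation, the $F(r_S)$ and $F(i_S)$ are the components of maps
$$F(\B^X)\xrightarrow{\ \rho\ }\bigoplus_{S\subseteq X}\ce_SF(\B)\xrightarrow{\ \iota\ }F(\B^X).$$
The second equation says that $\iota\rho=\mathrm{id}$. The third says that $\rho F(m)\iota=\Theta\Phi(F)(m)$, and in particular that $\rho\iota=\mathrm{id}$. So $\rho$ is an isomorphism $F\cong\Theta\Phi(F)$. It is natural in $F$, since natural transformations commute with the $F(r_S)$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper gives applications.

\subsection{Polynomial Functors}
A module functor is \textbf{polynomial} of degree at most $n$ if all its deviations with $n+1$ arguments vanish. Equivalently, it annihilates $J^{n+1}$, where $J$ is the augmentation ideal of any of the group algebras. We shall use the following consequence of $F\cong\Theta\Phi(F)$:
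\begin{equation}\label{E:Kill}
F(m)=0\quad\text{if and only if}\quad\Phi(F)(m_{TS})=0\text{ for all }S,T.
\end{equation}

\begin{theorem}[\cite{X1}]\label{T:Pol}
The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $F$ is polynomial of degree at most $n$;
\item[\textup{(b)}] $\Phi(F)$ vanishes on mazes with more than $n$ passages;
\item[\textup{(c)}] $\Phi(F)$ vanishes on sets with more than $n$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
The surjection $\delta$ maps the ideal generated by the variables onto $J$. So $J^{n+1}$ is spanned by the images of the monomials of degree greater than $n$, and (a) is equivalent to (b) by \eqref{E:Kill}. Applying (b) to $I_X$ gives (c). Conversely, a maze factors through the set indexing its passages: cut each $p\colon x\to y$ into $x\to p$, labelled $\bar p$, and $p\to y$, labelled $1$. Hence (c) gives (b).
\end{proof}

\subsection{Numerical Functors}
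Let $\kk=\B$ be a binomial ring, that is, a torsion-free commutative ring closed in $\Q\otimes\B$ under the operations $\binom rj$. Fix $n$, and put $u^r=\sum_{j\le n}\binom rj(u-1)^j$ for $r\in\B$. In \cite{X1}, a functor is called \textbf{numerical} of degree $n$ if it annihilates $J^{n+1}$ and all the elements $[r\alpha]-[\alpha]^r$. The category $\Laby_n$ is defined there by two more axioms, which in our notation are
$$\text{III.}\quad P=0\ \text{ if }|P|>n,\qquad\qquad\text{IV.}\quad P=\prod_{p\in P}\big((1+p_1)^{\bar p}-1\big),$$
where $p_1$ is $p$ relabelled by $1$. It is asserted in \cite{X1} that $F$ is numerical if and only if $\Phi(F)$ satisfies III and IV. For this to hold, the definition must be made invariant under translation.

\begin{theorem}\label{T:Num}
$\Phi(F)$ satisfies \textup{III} and \textup{IV} if and only if $F$ annihilates $J^{n+1}$ and all the elements $[\beta]\big([r\alpha]-[\alpha]^r\big)$.
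\end{theorem}

\begin{proof}
By Theorem \ref{T:Pol}, we may work modulo $J^{n+1}$ and modulo monomials of degree greater than $n$. The substitution $\nu(p)=(1+p_1)^{\bar p}-1$ is then an idempotent endomorphism of the polynomial algebra. The relations IV span $\im(\mathrm{id}-\nu)=\ker\nu$, which is the ideal generated by the $p-\nu(p)$. Its image under $\delta$ is the ideal $K$ generated by the $[a\sigma_{yx}]-[\sigma_{yx}]^a$.

Modulo $K$ we have $[\alpha]=\prod[\sigma_{yx}]^{\alpha_{yx}}$, and hence $[r\alpha]=[\alpha]^r$, by the laws $(uv)^r=u^rv^r$ and $(u^a)^r=u^{ar}$. These laws are identities of power series in $u-1$ and $v-1$, which hold over $\B$ because they hold over $\Q\otimes\B$. So $K$ is the ideal generated by all the $[r\alpha]-[\alpha]^r$, and is spanned by their multiples by the $[\beta]$. Now apply \eqref{E:Kill}.
\end{proof}

Over $\Z$ the second condition follows from the first. In general, it is not enough to require it for $\beta=0$. The next example adapts the classical use of derivations to construct homogeneous quadratic functions that are not quadratic forms; compare \cite{Gl}.

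\begin{example}
Let $\B=\Q[t]$ and $D=\B[\varepsilon]/(\varepsilon^2)$, and let a prime denote $d/dt$. By the Leibniz rule,
$$F(\B^X)=D^X\otimes_DD^X,\qquad F(\alpha)=(\alpha+\varepsilon\alpha')\otimes(\alpha-\varepsilon\alpha')$$
defines a functor to $\Mod$. It is polynomial of degree $2$, as each factor is additive in $\alpha$. Moreover,
$$F(r\alpha)=(r+\varepsilon r')(r-\varepsilon r')F(\alpha)=r^2F(\alpha)=rF(\alpha)+\tbinom r2\big(F(2\alpha)-2F(\alpha)\big),$$
so $F$ is numerical of degree $2$. For the maze $P=\{1\xrightarrow{t}1,\ 2\xrightarrow{1}2\}$, Axioms III and IV give $P=tI_{\{1,2\}}$. But $\Phi(F)(P)$ multiplies $e_1\otimes e_2$ by $t+\varepsilon$.
\end{example}

\end{document}
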